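\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\allowdisplaybreaks

\begin{document}

\title{The Infinite Ratio Monotonicity of the Boros-Moll Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen and Xia showed that the Boros-Moll sequences are strictly ratio
monotone, and conjectured that this remains true after any number of
applications of the log-concavity operator $\LL$. We prove their
conjecture, which strengthens the infinite log-concavity recently
established by Xie and Zhang. The proof has two parts. The operator $\LL$
preserves the interlacing of polynomials with negative zeros, and the
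image under $\LL$ of the Boros-Moll polynomial of degree $m$ interlaces
the Narayana polynomial of degree $m+1$, as well as that of degree $m$.
We end with a conjecture on consecutive Boros-Moll polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is to prove that the ratio monotone property of
the Boros-Moll polynomials survives every iteration of the log-concavity
operator. These polynomials come from the evaluation
\[
\int_0^\infty\frac{dt}{(t^4+2xt^2+1)^{m+1}}
=\frac{\pi P_m(x)}{2^{m+3/2}(x+1)^{m+1/2}},\qquad x>-1,
\]
studied by Boros and Moll \cite{BM1,Moll2002}. Here
$P_m(x)=\sum_{i=0}^m d_i(m)x^i$, with
\begin{equation}\label{defi}
d_i(m)=\sum_{k=i}^m\kappa_k\binom ki,\qquad
\kappa_k=2^{k-2m}\binom{2m-2k}{m-k}\binom{m+k}{k}.
\end{equation}

A positive sequence $\{a_i\}_{0\le i\le m}$ is \emph{strictly ratio
monotone} if
\begin{gather}
\frac{a_m}{a_0}<\frac{a_{m-1}}{a_1}<\cdots<
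\frac{a_{m-\lfloor (m-1)/2\rfloor}}{a_{\lfloor (m-1)/2\rfloor}}<1,
\label{rm1}\\[4pt]
\frac{a_0}{a_{m-1}}<\frac{a_1}{a_{m-2}}<\cdots<
\frac{a_{\lfloor m/2\rfloor-1}}{a_{m-\lfloor m/2\rfloor}}<1.
\label{rm2}
\end{gather}
Such a sequence is log-concave, and it is spiral, meaning that
$a_m\le a_0\le a_{m-1}\le a_1\le\cdots\le a_{\lfloor m/2\rfloor}$.
The log-concavity operator is
\[
\LL\Big(\sum_i a_ix^i\Big)=\sum_i(a_i^2-a_{i-1}a_{i+1})x^i,
\]
where missing coefficients are taken to be zero.

The sequence $\{d_i(m)\}_{0\le i\le m}$ was shown to be unimodal by Boros
and Moll \cite{BM2}, log-concave by Kauers and Paule \cite{KP}, and
strictly ratio monotone by Chen and Xia \cite{CX}. Chen, Yang and Zhou
\cite{CYZhou} later derived the ratio monotonicity from the fact that the
$\kappa_k$ increase. Boros and Moll conjectured that the sequence is
$\infty$-log-concave, that is, that every iterate $\LL^rP_m$ has
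nonnegative coefficients; see \cite{Moll2002}. The $2$-log-concavity was
proved in \cite{CX2} and the $3$-log-concavity in \cite{CDY}. The whole
conjecture was settled by Xie and Zhang \cite{XZ}, and a second proof is
given in \cite{XZZ}. Confirming a conjecture from \cite{CYZhang}, Xie and
Zhang showed that
\[
M_m(x)=\LL P_m(x)
\]
has only negative zeros, and that they interlace the zeros of the
Narayana polynomial
\[
N_m(x)=\LL(1+x)^m=\frac1{m+1}\sum_{i=0}^m\binom{m+1}{i}\binom{m+1}{i+1}x^i.
\]
They then applied the theorem of Br\"and\'en \cite{Br} that $\LL$
preserves the property of having only negative zeros.

Chen and Xia \cite[Conjecture 5.1]{CX} made the stronger conjecture that
every iterate $\LL^rP_m$ is strictly ratio monotone, and checked the case
$r=1$ for $m\le100$. As far as we know, it has been open for every
$r\ge1$. Our main result proves it in full.

\begin{theorem}\label{main}
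For all $m\ge2$ and $r\ge0$, the coefficient sequence of $\LL^rP_m(x)$ is
positive and strictly ratio monotone. More precisely, write
\[
\LL^rP_m(x)=\sum_i a_i(m)x^i,\qquad \LL^r(1+x)^m=\sum_i b_i(m)x^i.
\]
Then
\begin{equation}\label{sandwich}
\frac{b_{i+2}(m+1)}{b_{i+1}(m+1)}<\frac{a_{i+1}(m)}{a_i(m)}
<\frac{b_{i+1}(m)}{b_i(m)},\qquad 0\le i\le m-1.
\end{equation}
\end{theorem}

We deduce this from two results on zeros. Let $f$ and $g$ have positive
leading coefficients and only negative zeros, say
$-\alpha_1\ge-\alpha_2\ge\cdots$ and $-\beta_1\ge-\beta_2\ge\cdots$. We
write $f\prec g$ if $\deg g-\deg f\in\{0,1\}$ and
\[
\beta_1<\alpha_1<\beta_2<\alpha_2<\cdots.
\]
The first result refines Br\"and\'en's theorem, which is used in its
proof.

\begin{theorem}\label{preserve}
If $f\prec g$, then $\LL f\prec\LL g$.
\end{theorem}

\begin{theorem}\label{narayana}
For $m\ge1$, we have $M_m\prec N_m$ and $M_m\prec N_{m+1}$.
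\end{theorem}

The relation $M_m\prec N_m$ is the theorem of Xie and Zhang. Together with
Theorem \ref{preserve} it leads to \eqref{rm1}. The relation
$M_m\prec N_{m+1}$ is new, and it is what \eqref{rm2} requires. Our proof
of Theorem \ref{narayana} follows the plan of \cite{XZ}: expand $M_m$ with
positive weights, sum by parts at a Narayana zero, and bound the partial
sums from below. The weights are those of \cite{XZ}, up to normalization.
We bound the partial sums differently, by comparison with Gegenbauer
polynomials, and this treats the zeros of $N_m$ and $N_{m+1}$ at the same
time. The degrees $m\le16$ need a finite calculation, which is recorded in
Tables \ref{tab1} and \ref{tab2}.

These theorems also give a version of the spiral property at the level of
zeros.

\begin{corollary}\label{stable}
Let $m,r\ge1$ and $F(x)=\LL^rP_m(x)=\sum_i a_ix^i$. Then
$F(x)\prec x^mF(1/x)$. Consequently all zeros of
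\[
a_m+a_0x+a_{m-1}x^2+a_1x^3+\cdots+a_0x^{2m}+a_mx^{2m+1}
\]
lie in the open left half-plane.
\end{corollary}

As an example, take $m=3$ and $r=2$. We have
$16P_3(x)=77+172x+140x^2+40x^3$ and
\[
16^4\LL^2P_3(x)=35153041+278173536x+131712000x^2+2560000x^3.
\]
The coefficients of $\LL^2(1+x)^3$ are $1,30,30,1$, and those of
$\LL^2(1+x)^4$ are $1,80,300,80,1$. Thus \eqref{sandwich} reads
\[
\frac{300}{80}<\frac{278173536}{35153041}<30,\quad
\frac{80}{300}<\frac{131712000}{278173536}<1,\quad
\frac1{80}<\frac{2560000}{131712000}<\frac1{30}.
\]

Sections \ref{s2} and \ref{s3} contain the identities and inequalities
needed for Theorem \ref{narayana}. Theorem \ref{preserve} is proved in
Section \ref{s4}, and the remaining proofs are completed in Section
\ref{s5}. Section \ref{s6} states a conjecture.

\section{Recurrence Relations}\label{s2}

Fix $m\ge1$, and put $L=2m$ and $d_i=d_i(m)$. We start from the recurrence
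of Kauers and Paule \cite{KP} and Moll \cite{Moll2007},
\begin{equation}\label{rec}
(m+1-i)(m+i)d_{i-1}-i(2m+1)d_i+i(i+1)d_{i+1}=0,\qquad 1\le i\le m.
\end{equation}
Let $\fall nj=n(n-1)\cdots(n-j+1)$. Define $\xi_0=1$, $\zeta_0=0$ and, for
$0\le j<m$,
\begin{equation}\label{xi}
\xi_{j+1}=\frac{(2L+1-j)\xi_j-\zeta_j/(j+1)}{2(L-j)},\qquad
\zeta_{j+1}=\zeta_j+(j+1)\xi_{j+1}.
\end{equation}
For $0\le j\le m$, the \emph{weights} $w_j$ are given by
\begin{equation}\label{weights}
\eta_j=(L+2-j)\xi_j+\frac{j\zeta_j}{L-j},\qquad
w_j=\frac{2^j\fall{(m+1)}j}{\fall Lj}\cdot\frac{\eta_j}{L+2}.
\end{equation}
In particular, $w_0=1$. If $0<\xi_0\le\cdots\le\xi_j$, then
$\zeta_j\le\binom{j+1}2\xi_j$, and \eqref{xi} gives $\xi_{j+1}>\xi_j$. By
induction, all $\xi_j$ and $w_j$ are positive and all $\zeta_j$ are
nonnegative.

We also need the polynomials
\[
G_{k,l}(x)=\sum_{i\ge0}\binom li\binom k{i+2}x^i,\qquad G_k=G_{k,m+1},
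\]
and
\[
D_k=G_{k+1}-G_k=\sum_{i\ge0}\binom{m+1}i\binom k{i+1}x^i.
\]
Note that $G_0=G_1=0$.

\begin{lemma}\label{expansion}
We have
\[
M_m(x)=\frac{d_m^2}{m+1}\sum_{j=0}^m w_jD_{m+1-j}(x).
\]
\end{lemma}

\begin{proof}
Write $d_{m-n}=d_m\binom mnc_n$ for $0\le n\le m$. Then \eqref{rec} becomes
\begin{equation}\label{crec}
(L-n)c_{n+1}+nc_{n-1}=(L+1)c_n
\end{equation}
for $0\le n<m$, and we define $c_{m+1}$ by the case $n=m$. Here and below,
a term with index $-1$ is multiplied by zero. For $0\le n\le m$, put
\[
X_n=c_n^2,\qquad Y_n=c_nc_{n+1},\qquad Z_n=n(c_{n-1}c_{n+1}-c_n^2).
\]
The coefficient of $x^{m-n}$ in $M_m$ is
\begin{equation}\label{coef}
\frac{d_m^2}{(m+1)^2}\binom{m+1}{n}\binom{m+1}{n+1}H_n,\qquad
H_n=(m+1)X_n-(m-n)Z_n.
\end{equation}
Multiplying \eqref{crec} by $c_n$ and by $c_{n+1}$, we get
\begin{align}
(L+1)X_n&=(L-n)Y_n+nY_{n-1}, && 0\le n\le m,\label{q1}\\
(L+1)Y_n&=(L-n)(X_{n+1}-X_n)+LX_n+Z_n, && 0\le n<m.\label{q2}
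\end{align}
Multiplying \eqref{crec} by $c_{n-1}$ gives a second expression for
$(L+1)Y_{n-1}$. Comparison with \eqref{q2} yields
\begin{equation}\label{q3}
n(X_n-X_{n-1})=(L-n)Z_n-nZ_{n-1},\qquad 0\le n\le m.
\end{equation}

The functions $e_j(n)=2^j\fall nj/\fall Lj$, $0\le j\le m$, form a basis
of the functions on $\{0,\dots,m\}$, and $e_j(n)=0$ for $0\le n<j$. They
satisfy
\begin{gather*}
ne_j(n-1)=(n-j)e_j(n)=\tfrac12(L-j)e_{j+1}(n),\\
(L-n)\big(e_j(n+1)-e_j(n)\big)=2je_{j-1}(n)-je_j(n).
\end{gather*}
Let $x_j$, $y_j$ and $z_j/(L-j)$ be the coefficients of $e_j$ in $X$, $Y$
and $Z$. Then $x_0=1$ and $z_0=0$, and \eqref{q1}--\eqref{q3} say that
\begin{align*}
(L+1)x_j&=(L-j)y_j, && 0\le j\le m,\\
(L+1)y_j&=2(j+1)x_{j+1}+(L-j)x_j+z_j/(L-j), && 0\le j<m,\\
jx_j&=z_j-z_{j-1}, && 1\le j\le m.
\end{align*}
Eliminate $y_j$, using $(L+1)^2-(L-j)^2=(j+1)(2L+1-j)$. The result is
\eqref{xi}, so $x_j=\xi_j$ and $z_j=\zeta_j$.

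Since $(m-n)e_j=(m-j)e_j-\frac12(L-j)e_{j+1}$, the coefficient of $e_j$ in
$H$ is
\[
(m+1)\xi_j-\frac{m-j}{L-j}\zeta_j+\frac12(\zeta_j-j\xi_j)=\frac{\eta_j}2.
\]
Now substitute $H=\frac12\sum_j\eta_je_j$ into \eqref{coef}. With $i=m-n$
we have $\binom{m+1}{n+1}=\binom{m+1}i$ and
$\binom{m+1}n\fall nj=\fall{(m+1)}j\binom{m+1-j}{i+1}$, and the lemma
follows.
\end{proof}

For $x<0$, set
\[
u=\frac1{1-x},\qquad s=1-u,\qquad t=u-s=\frac{1+x}{1-x}.
\]
Then $0<u,s<1$, and $t$ decreases from $1$ to $-1$ as $x$ goes from $0$ to
$-\infty$. Put
\[
U_{k,l}=\frac12\binom{l+2}2u^{l-2}G_{k,l}(x).
\]

\begin{lemma}\label{contig}
For $k\ge1$ and $l\ge1$, we have
\begin{align}
kD_{k-1}&=u(k-1)D_k+(m+3)sG_k,\label{Grec}\\
lU_{k,l}&=(k-1)uU_{k+1,l-1}+(l+1-k)U_{k,l-1}.\label{Urec}
\end{align}
\end{lemma}

\begin{proof}
The two identities are equivalent to
\begin{align*}
k(1-x)D_{k-1}&=(k-1)D_k-(m+3)xG_k,\\
(l+2)G_{k,l}&=(k-1)G_{k+1,l-1}+(l+1-k)(1-x)G_{k,l-1}.
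\end{align*}
Compare the coefficients of $x^i$ and remove common factors. The first
reduces to $i\binom{m+1}i=(m+2-i)\binom{m+1}{i-1}$, and the second to
\[
l(l+2)(k-i-1)=(k^2-1)(l-i)+(l+1-k)\big(l(k-1)-i(l+k+1)\big).
\]
Both are immediate.
\end{proof}

Let $C_n=C_n^{(3/2)}(t)$ be the Gegenbauer polynomial. We use the
following standard facts \cite[\S4.7]{Sz}. The polynomial $C_n$ has
positive leading coefficient and $n$ simple zeros in $(-1,1)$, and
\begin{gather}
C_n=\binom{n+2}2{}_2F_1(-n,n+3;2;s),\quad
C_n'=3\binom{n+3}4{}_2F_1(1-n,n+4;3;s),\notag\\
C_{n+1}'=tC_n'+(n+3)C_n,\qquad
(n+1)C_{n+1}=(n+3)tC_n-(1-t^2)C_n'.\label{geg}
\end{gather}

\begin{lemma}\label{diag}
For $n\ge1$, we have
\[
C_n=\binom{n+2}2u^nN_n(x),\qquad U_{n+1,n+1}=C_n',\qquad
2uU_{n+2,n+1}=C_n'+C_{n+1}'.
\]
\end{lemma}

\begin{proof}
We have $N_n={}_2F_1(-n,-n-1;2;x)$ and
$G_{n+1,n+1}=\binom{n+1}2{}_2F_1(1-n,-n-1;3;x)$. Since $x/(x-1)=s$,
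Pfaff's transformation gives the first two identities. From
$G_{n+2,n+1}-G_{n+1,n+1}=(n+1)N_n$ we then get
\[
2uU_{n+2,n+1}=(1+t)C_n'+(n+3)C_n,
\]
which equals $C_n'+C_{n+1}'$ by \eqref{geg}.
\end{proof}

In particular, $N_n$ has $n$ simple negative zeros, and they correspond to
the zeros of $C_n$.

\section{Preliminary Inequalities}\label{s3}

We first show that for large $m$ the weights increase only in the first
few steps, and only slightly.

\begin{lemma}\label{shape}
Let $m\ge17$. Then $w_0<w_1<w_2$, and $w_{j+1}\le w_j$ for $5\le j<m$.
Moreover, $w_j\le(1+\epsilon_j)w_{j-1}$ for $1\le j\le5$, where
\[
(\epsilon_1,\dots,\epsilon_5)=
\Big(\frac1{22},\frac1{35},\frac1{39},\frac1{64},\frac1{138}\Big).
\]
\end{lemma}

\begin{proof}
Since $L\ge34$, the first two steps of \eqref{xi} give
\begin{align*}
0<\frac{w_1}{w_0}-1&=\frac3{2(L-1)}\le\frac1{22},\\
0<\frac{w_2}{w_1}-1&=\frac{3L^2+18L-12}{4L(L-1)(L-2)}
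<\frac{3(L+6)}{4(L-1)(L-2)}<\frac1{35}.
\end{align*}
Now let $2\le j<m$, and put $p=L-j$ and $A=p^2+j^2+2j$. Note that
$p\ge34-j$ and $p\ge j+2$. By \eqref{xi} and \eqref{weights},
\[
\frac{w_{j+1}}{w_j}=\frac{p-j+2}{p}\cdot\frac{\eta_{j+1}}{\eta_j},\qquad
\eta_{j+1}=\frac{A\xi_{j+1}+(j+1)\zeta_j}{p-1}.
\]
Substituting for $\xi_{j+1}$, we obtain
\[
\frac{w_{j+1}}{w_j}
=\frac{\lambda_j(p+2)\xi_j+\lambda_j'\,j\zeta_j/p}{(p+2)\xi_j+j\zeta_j/p}
\le\max(\lambda_j,\lambda_j'),
\]
where
\[
\lambda_j=\frac{(p-j+2)(2p+j+1)A}{2p^2(p-1)(p+2)},\qquad
\lambda_j'=\frac{p-j+2}{j(p-1)}\Big(j+1-\frac{A}{2p(j+1)}\Big).
\]

We claim that $\lambda_j'\le1$. The last factor of $\lambda_j'$ is at most
$j+1-p/(2j+2)$, which is negative for $j=2$. If $j\ge3$ and $p\ge2j+2$,
this factor is at most $j$, and $p-j+2\le p-1$. If $p\le2j+1$, then
$j\ge11$ and
\[
\frac{p-j+2}{p-1}\le\frac{j+3}{2j}\le\frac j{j+1}.
\]
The claim follows in each case.

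Next, we have
\[
\lambda_j-1=\frac{pQ_j(p)-j(j+1)(j^2-4)}{2p^2(p-1)(p+2)},
\]
where
\[
Q_j(p)=-(j-3)p^2+(j+2)(j+3)p-j(j+2)(j-5).
\]
For $5\le j\le11$ we have $(j-3)p\ge(j-3)(34-j)\ge(j+2)(j+3)$, so
$Q_j(p)\le0$. For $j\ge12$, the function $Q_j$ decreases on
$[j+2,\infty)$, and
\[
Q_j(j+2)=-(j+1)(j+2)(j-12)\le0.
\]
Hence $\lambda_j\le1$ for all $j\ge5$. Finally, using $p\ge32$, $p\ge31$
and $p\ge30$ respectively, we find
\begin{gather*}
\lambda_2-1<\frac{p+18}{2p(p-1)}<\frac1{39},\qquad
\lambda_3-1=\frac{15}{p^2}<\frac1{64},\\
\lambda_4-1\le\frac{\max(0,43-p)}{2p^2}<\frac1{138}.
\end{gather*}
This completes the proof.
\end{proof}

For the rest of this section, $x$ is a zero of $N_n$, where $n=m$ or
$n=m+1$. If $n=m$, then \eqref{geg} gives $C_{m+1}'=tC_m'$. If $n=m+1$, it
gives $C_m'=tC_{m+1}'$. Since $2u=1+t$, Lemma \ref{diag} shows that in
both cases
\begin{equation}\label{top}
U_{m+2,m+1}=C_n'(t)\ne0.
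\end{equation}
We may therefore define
\[
\gamma_j=\frac{G_{m+2-j}(x)}{G_{m+2}(x)}
=\frac{U_{m+2-j,m+1}}{U_{m+2,m+1}},\qquad 0\le j\le m+1.
\]
Then $\gamma_0=1$ and $\gamma_{m+1}=0$. Also $\gamma_1=C_m'/C_n'$, so that
\begin{equation}\label{gamma1}
\gamma_1=1\quad\text{if } n=m,\qquad \gamma_1=t=1-2s\quad\text{if } n=m+1.
\end{equation}
For $1\le j\le m$ and $k=m+2-j$, the recurrence \eqref{Grec} reads
\begin{equation}\label{gammarec}
k(\gamma_j-\gamma_{j+1})=u(k-1)(\gamma_{j-1}-\gamma_j)+(m+3)s\gamma_j.
\end{equation}

The next lemma is the key estimate. Its proof combines a classical
monotonicity argument of Sonin type with the observation that
\eqref{Urec} is an averaging relation.

\begin{lemma}\label{lower}
We have $|\gamma_j|\le1$ for $0\le j\le m+1$, and
\[
1-\gamma_j\ge\frac{m-2}{m+1}\,s,\qquad 3\le j\le m+1.
\]
\end{lemma}

\begin{proof}
Put $K=|C_n'(t)|$ and $E_k=(1-t^2)C_k'^{\,2}+k^2C_k^2$. By \eqref{geg},
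\[
E_{k+1}=(1-t^2)C_k'^{\,2}+(k+3)^2C_k^2\ge E_k.
\]
For both values of $n$, this formula or the definition gives
$E_{m+1}=(1-t^2)K^2$. Hence $|C_k'|\le K$ for all $k\le m+1$. By Lemma
\ref{diag},
\begin{equation}\label{base}
|U_{k,k}|\le K,\qquad |uU_{k+1,k}|\le K,\qquad 2\le k\le m+1.
\end{equation}

Let $2\le k<l\le m+1$ and $j=l+1-k$. The coefficients $k-1$ and $j$ in
\eqref{Urec} are positive and have sum $l$. For $j=2$, it follows from
\eqref{base} that $|U_{k,l}|\le K$. For $j\ge3$, we show by induction on
$j$ that
\begin{equation}\label{Ubound}
|U_{k,l}|\le\Big(u+\frac{3s}l\Big)K\le K.
\end{equation}
If $j=3$, then $l|U_{k,l}|\le\big((l-3)u+3\big)K=(lu+3s)K$. If $j\ge4$,
then, since $j\le l-1$,
\[
l|U_{k,l}|\le(k-1)uK+j\Big(u+\frac{3s}{l-1}\Big)K\le(lu+3s)K.
\]
This proves \eqref{Ubound}. Taking $l=m+1$ gives the lemma for
$1\le j\le m$. The cases $j=0$ and $j=m+1$ are trivial.
\end{proof}

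\begin{lemma}\label{upper}
For $0\le j\le m+1$, we have $1-\gamma_j\le\frac12j(j+3)s$.
\end{lemma}

\begin{proof}
It suffices to show that $\gamma_j-\gamma_{j+1}\le(j+2)s$ for
$0\le j\le m$. For $j=0$ this follows from \eqref{gamma1}. For $j\ge1$, we
use \eqref{gammarec}, Lemma \ref{lower} and induction. Since $m+3=k+j+1$,
\[
k(\gamma_j-\gamma_{j+1})\le(k-1)(j+1)s+(m+3)s=k(j+2)s.\qedhere
\]
\end{proof}

The following inequality of Christoffel-Darboux type will be used for
small $m$. A related bound for the individual terms, at the zeros of
$N_m$, is obtained in \cite{XZ} by Gaussian quadrature.

\begin{lemma}\label{squares}
We have
\[
\sum_{j=1}^m\frac{\gamma_j^2}{(m+2-j)(m+1-j)}\le\frac{2m+7}{(m+1)(2m+5)}.
\]
\end{lemma}

\begin{proof}
Put $T_k=k(G_k^2-G_{k-1}G_{k+1})$ and $\theta_k=u(k-1)/k$. For $k\ge2$, we
use \eqref{Grec} at $k$ to eliminate $G_{k+1}$, and at $k-1$ to eliminate
$G_{k-2}$. This gives
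\begin{align*}
\theta_kT_k-T_{k-1}&=D_{k-1}^2-sG_kD_{k-1},\\
\theta_kG_kD_k-G_{k-1}D_{k-1}&=D_{k-1}^2-\frac{(m+3)s}kG_k^2,\\
\theta_kG_kG_{k+1}-G_{k-1}G_k&=2G_kD_{k-1}-\frac{(m+3+k)s+u}kG_k^2.
\end{align*}
Let $W_k=T_k-G_kD_k+\frac s2G_kG_{k+1}$. Then $W_1=0$, and for
$2\le k\le m+1$,
\[
\theta_kW_k-W_{k-1}=\frac s{2k}\big(m+3-k+u(m+2+k)\big)G_k^2
\ge\frac{su(2m+5)}{2k}G_k^2.
\]
Multiply by $u^{k-1}/(k-1)$ and sum over $k$. The left side telescopes to
$u^{m+1}W_{m+1}/(m+1)$. Since $u^k\ge u^{m+1}$, we obtain
\[
\frac{W_{m+1}}{m+1}\ge\frac{s(2m+5)}2\sum_{k=2}^{m+1}\frac{G_k^2}{k(k-1)}.
\]
On the other hand,
\[
\frac{W_{m+1}}{G_{m+2}^2}
=(m+1)(\gamma_1^2-\gamma_2)-\gamma_1(1-\gamma_1)+\frac s2\gamma_1.
\]
By \eqref{gamma1} and \eqref{gammarec}, this equals $s(m+7/2)$ if $n=m$,
and $s(m-t/2)$ if $n=m+1$. In either case it is at most $s(2m+7)/2$, and
the lemma follows.
\end{proof}

\section{Preservation of Interlacing}\label{s4}

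Let $\mathcal P$ be the set of real polynomials with positive leading
coefficient all of whose zeros are real and nonpositive. Positive
constants are included. We rely on the following result.

\begin{theorem}[Br\"and\'en \cite{Br}]\label{branden}
If $f\in\mathcal P$, then $\LL f\in\mathcal P$.
\end{theorem}

The operator $\LL$ squares the leading coefficient and the constant term.
So it preserves the degree, and if $f\in\mathcal P$ has only negative
zeros, then $\LL f$ has only negative zeros and has positive coefficients.
It is also clear that
\begin{equation}\label{equiv}
\LL(xf)=x\LL f,\qquad \LL\big(f(cx)\big)=(\LL f)(c^2x).
\end{equation}

For $f\in\mathcal P$ and $y>0$, let $\nu_f(y)$ be the number of zeros of
$f$ in $[-y,0]$, counted with multiplicity. Write $f\trianglelefteq g$ if
$\nu_f(y)\le\nu_g(y)$ for all $y>0$. Unlike interlacing, this relation is
transitive, so we can move one zero at a time.

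\begin{lemma}\label{onezero}
If $h\in\mathcal P$ and $0\le\beta\le\alpha$, then
\[
\LL h\trianglelefteq\LL\big((x+\alpha)h\big)
\trianglelefteq\LL\big((x+\beta)h\big).
\]
\end{lemma}

\begin{proof}
Write $h=\sum_i h_ix^i$ and $\Phi_\rho=\LL((x+\rho)h)$ for $\rho\ge0$.
Expanding, we find
\[
\Phi_\rho=(x+\rho^2)\LL h+\rho B,\qquad
B=\sum_i(h_{i-1}h_i-h_{i-2}h_{i+1})x^i.
\]
Fix $y>0$ such that $-y$ is not a zero of $\LL h$, $\Phi_\alpha$ or
$\Phi_\beta$. As a function of $\rho$, the value $\Phi_\rho(-y)$ is a real
quadratic polynomial whose roots have product $-y<0$. So it has exactly
one root $\rho_0$ in $[0,\infty)$, and $\rho_0>0$.

By Theorem \ref{branden}, all zeros of $\Phi_\rho$ are real and
nonpositive. Thus $\nu_{\Phi_\rho}(y)$ is the number of zeros in the disc
$|x|\le y$, and for $\rho\ne\rho_0$ there is no zero on the boundary
circle. By the argument principle, $\nu_{\Phi_\rho}(y)$ is constant on
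$[0,\rho_0)$ and on $(\rho_0,\infty)$. On the first interval it equals
$\nu_{\LL h}(y)+1$, because $\Phi_0=x\LL h$. On the second it equals
$\nu_{\LL h}(y)$, because $\rho^{-2}\Phi_\rho\to\LL h$ uniformly on the
disc as $\rho\to\infty$. Hence
\[
\nu_{\LL h}(y)\le\nu_{\Phi_\alpha}(y)\le\nu_{\Phi_\beta}(y).
\]
Only finitely many $y$ were excluded, and the counting functions are right
continuous. So the inequalities hold for all $y>0$.
\end{proof}

\begin{lemma}\label{order}
If $f,g\in\mathcal P$ and $f\trianglelefteq g$, then
$\LL f\trianglelefteq\LL g$.
\end{lemma}

\begin{proof}
We may take $f$ and $g$ monic, with zeros $-\alpha_1\ge-\alpha_2\ge\cdots$
and $-\beta_1\ge-\beta_2\ge\cdots$. The hypothesis means that
$\deg f\le\deg g$ and $\beta_j\le\alpha_j$ for $j\le\deg f$. Pass from $f$
to $g$ by replacing the factors $x+\alpha_j$ with $x+\beta_j$ one at a
time, and then adjoining the remaining factors of $g$. Lemma \ref{onezero}
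applies at each step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{preserve}]
Write $f\preceq g$ if $f\trianglelefteq g\trianglelefteq xf$. This says
that $\deg g-\deg f\in\{0,1\}$ and
$\beta_1\le\alpha_1\le\beta_2\le\cdots$. By Lemma \ref{order} and
\eqref{equiv}, $f\preceq g$ implies $\LL f\preceq\LL g$.

For polynomials with negative zeros, $f\prec g$ holds if and only if
$f(cx)\preceq g(x)$ for all $c$ in some neighborhood of $1$. So if
$f\prec g$, then $(\LL f)(c^2x)\preceq(\LL g)(x)$ for all $c$ near $1$.
Hence $\LL f\prec\LL g$.
\end{proof}

To pass from zeros to coefficients we use a well-known consequence of
interlacing.

\begin{lemma}\label{ratios}
Let $f=\sum_ia_ix^i$ have degree $m$, let $g=\sum_ib_ix^i$, and suppose
that $f\prec g$. Then $a_{i+1}/a_i<b_{i+1}/b_i$ for $0\le i<m$. If
$\deg g=m+1$, then also $b_{i+2}/b_{i+1}<a_{i+1}/a_i$ for $0\le i<m$.
\end{lemma}

\begin{proof}
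By partial fractions, $f=cg+\sum_jc_j\,g/(x+\beta_j)$, where
$c_j=f(-\beta_j)/g'(-\beta_j)>0$, and $c=0$ if $\deg g=m+1$. Let
$\sum_ih_ix^i=g/(x+\beta_j)$, so that $b_i=h_{i-1}+\beta_jh_i$. Then
\begin{align*}
h_ib_{i+1}-h_{i+1}b_i&=h_i^2-h_{i-1}h_{i+1},\\
h_{i+1}b_{i+1}-h_ib_{i+2}&=\beta_j(h_{i+1}^2-h_ih_{i+2}).
\end{align*}
By the remark after Theorem \ref{branden}, the first expression is
positive for $0\le i<\deg g$, and the second for $0\le i<\deg g-1$.
Multiplying by $c_j$ and summing over $j$ gives both assertions.
\end{proof}

\section{Proof of the Main Theorem}\label{s5}

We begin with the location of the zeros of $M_m$.

\begin{proof}[Proof of Theorem \ref{narayana}]
For $m=1,2,3,4$, the sequence $\{d_i(m)\}$ is proportional to
\[
(3,2),\qquad(7,10,4),\qquad(77,172,140,40),\qquad(231,708,876,504,112).
\]
In these cases all zeros of $M_m$ are negative, and both relations can be
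read from Table \ref{tab1}.

\begin{table}[ht]
\caption{Absolute values of the zeros, rounded to two decimals.}
\label{tab1}
\begin{tabular}{c|l|l}
$m$ & $N_m$ & $M_m$\\ \hline
1 & $1$ & $2.25$\\
2 & $0.38,\ 2.62$ & $0.84,\ 3.66$\\
3 & $0.21,\ 1,\ 4.79$ & $0.44,\ 1.38,\ 6.13$\\
4 & $0.13,\ 0.56,\ 1.80,\ 7.51$ & $0.27,\ 0.77,\ 2.27,\ 9.12$\\
5 & $0.09,\ 0.36,\ 1,\ 2.77,\ 10.78$ &
\end{tabular}
\end{table}

Let $m\ge5$, and let $x$ be a zero of $N_n$ with $n\in\{m,m+1\}$. Put
$w_{m+1}=0$ and $\delta_j=w_{j-1}-w_j$. By Lemma \ref{expansion} and
summation by parts,
\begin{equation}\label{MS}
M_m(x)=\frac{d_m^2}{m+1}\,G_{m+2}(x)\,S,
\end{equation}
where
\[
S=\sum_{j=0}^mw_j(\gamma_j-\gamma_{j+1})
=\sum_{j=1}^{m+1}\delta_j(1-\gamma_j)=1-\sum_{j=1}^m\delta_j\gamma_j.
\]
We claim that $S>0$.

First suppose that $m\ge17$, and let $w=\max_jw_j$. By Lemma \ref{shape},
the maximum is attained at an index at least $2$. So the positive
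$\delta_j$ with $j\ge3$ have sum at least $w$. By the same lemma, a
negative $\delta_j$ has $j\le5$ and $|\delta_j|\le\epsilon_jw$. Lemmas
\ref{lower} and \ref{upper} now give
\begin{align*}
\frac S{ws}&\ge\frac{m-2}{m+1}-\sum_{j=1}^5\frac{j(j+3)}2\epsilon_j\\
&\ge\frac56-\Big(\frac2{22}+\frac5{35}+\frac9{39}+\frac{14}{64}
+\frac{20}{138}\Big)>\frac56-0.829>0.
\end{align*}

Next suppose that $5\le m\le16$. By Lemma \ref{squares} and the
Cauchy-Schwarz inequality,
\[
(1-S)^2\le\frac{2m+7}{2m+5}\,\Sigma_m,\qquad
\Sigma_m=\frac1{m+1}\sum_{j=1}^m(m+2-j)(m+1-j)\delta_j^2.
\]
The number $\Sigma_m$ does not depend on $x$, and is computed directly
from \eqref{xi} and \eqref{weights}. For instance, when $m=5$ the weights,
to three decimals, are $1$, $1.167$, $1.356$, $1.623$, $1.999$, $2.313$.
Table \ref{tab2} shows that $\Sigma_m<0.6$ throughout the range. Hence
$(1-S)^2<\frac{17}{15}\cdot0.6<1$, and the claim is proved.

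\begin{table}[ht]
\caption{The numbers $\Sigma_m$, rounded to two decimals.}\label{tab2}
\begin{tabular}{c|cccccc}
$m$ & 5 & 6 & 7 & 8 & 9 & 10\\
$\Sigma_m$ & 0.58 & 0.37 & 0.27 & 0.22 & 0.21 & 0.20\\ \hline
$m$ & 11 & 12 & 13 & 14 & 15 & 16\\
$\Sigma_m$ & 0.21 & 0.22 & 0.24 & 0.26 & 0.28 & 0.30
\end{tabular}
\end{table}

By \eqref{MS} and \eqref{top}, $M_m(x)$ has the sign of $C_n'(t)$. Number
the zeros of $N_n$ starting from the one nearest the origin. The $j$th
zero corresponds to the $j$th largest zero of $C_n$, so $M_m$ has sign
$(-1)^{j-1}$ there.

For $n=m+1$, this places a zero of $M_m$ in each of the $m$ gaps between
the zeros of $N_{m+1}$. For $n=m$, it places a zero in each of the $m-1$
gaps between the zeros of $N_m$. There is one more to the left of all of
them, since $M_m$ has sign $(-1)^m$ near $-\infty$. As $\deg M_m=m$, we
conclude that $M_m\prec N_{m+1}$ and $M_m\prec N_m$.
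\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r\ge1$. Applying Theorem \ref{preserve} $r-1$ times to the relations
in Theorem \ref{narayana}, we obtain
\begin{equation}\label{iter}
\LL^rP_m\prec\LL^r(1+x)^m,\qquad \LL^rP_m\prec\LL^r(1+x)^{m+1}.
\end{equation}
In particular the $a_i(m)$ are positive, and Lemma \ref{ratios} gives
\eqref{sandwich}.

For $r=0$, the inequalities \eqref{sandwich} state that
\[
(i+1)d_{i+1}<(m-i)d_i<(i+2)d_{i+1},\qquad 0\le i<m.
\]
The first is in \cite{CX}, and the second follows from the monotonicity of
the $\kappa_k$, in the spirit of \cite{CYZhou}. Indeed, \eqref{defi} and
summation by parts give
\begin{align*}
(m-i)d_i-(i+1)d_{i+1}&=\sum_{k=0}^{m-1}\kappa_k(m-k)\binom ki>0,\\
(i+2)d_{i+1}-(m-i)d_i
&=\sum_{k=0}^{m-1}(\kappa_{k+1}-\kappa_k)(m-k)\binom{k+1}{i+1}>0,
\end{align*}
because
\[
\frac{\kappa_{k+1}}{\kappa_k}=\frac{(m-k)(m+k+1)}{(2m-2k-1)(k+1)}>1,
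\qquad 0\le k<m.
\]

It remains to deduce \eqref{rm1} and \eqref{rm2} for $a_i=a_i(m)$. Since
$\LL$ preserves symmetry, we have $b_i(n)=b_{n-i}(n)$ for all $n$.
Multiply the upper bounds in \eqref{sandwich} at the indices $i$ and
$m-1-i$, and the lower bounds at the indices $i-1$ and $m-1-i$. In each
product the $b$'s cancel, so
\[
\frac{a_{i+1}}{a_i}\cdot\frac{a_{m-i}}{a_{m-1-i}}<1\quad(0\le i<m),\qquad
\frac{a_i}{a_{i-1}}\cdot\frac{a_{m-i}}{a_{m-1-i}}>1\quad(1\le i<m).
\]
Therefore the two sequences
\[
\Big\{\frac{a_{m-i}}{a_i}\Big\}_{0\le i\le m},\qquad
\Big\{\frac{a_i}{a_{m-1-i}}\Big\}_{0\le i\le m-1}
\]
are strictly increasing. Reversing either sequence replaces its terms by
their reciprocals, so the terms before the midpoint are less than $1$.
These statements are \eqref{rm1} and \eqref{rm2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
Let $\alpha_j$, $\beta_j$ and $\beta_j'$ be the absolute values of the
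zeros of $F$, $\LL^r(1+x)^m$ and $\LL^r(1+x)^{m+1}$, in increasing order.
By \eqref{iter}, we have $\beta_j<\alpha_j<\beta_{j+1}'$. By symmetry,
$\beta_j\beta_{m+1-j}=1$ and $\beta_j'\beta_{m+2-j}'=1$. Hence
\[
\frac1{\alpha_{m+1-j}}<\beta_j<\alpha_j\quad(1\le j\le m),\qquad
\alpha_j<\beta_{j+1}'<\frac1{\alpha_{m-j}}\quad(1\le j<m).
\]
Thus $F\prec F^*$, where $F^*(x)=x^mF(1/x)$. The polynomial in the
statement is $F^*(x^2)+xF(x^2)$, so the last assertion is the
Hermite-Biehler theorem \cite[Chapter XV]{Ga}.
\end{proof}

\section{A Conjecture}\label{s6}

Chen, Wang and Xia \cite{CWX} proved that the ratios of consecutive
coefficients of $P_m$ interlace those of $P_{m+1}$. They remarked that
numerical evidence points to higher order versions of this property. In
the notation of Theorem \ref{main}, the version for $\LL^r$ is
\begin{equation}\label{cwx}
\frac{a_{i+2}(m+1)}{a_{i+1}(m+1)}<\frac{a_{i+1}(m)}{a_i(m)}
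<\frac{a_{i+1}(m+1)}{a_i(m+1)},\qquad 0\le i<m.
\end{equation}
The left inequality holds for all $r$. It follows from the lower bound in
\eqref{sandwich} for $m$ and the upper bound for $m+1$. We have not proved
the right inequality. By Theorem \ref{preserve} and Lemma \ref{ratios}, it
would follow for all $r\ge1$ from a statement about the first iterate
alone.

\begin{conj}
For every $m\ge1$, we have $M_m\prec M_{m+1}$.
\end{conj}

Table \ref{tab1} confirms this for $m\le3$. For general $m$, Theorem
\ref{narayana} shows that the $j$th zero of $M_m$ is closer to the origin
than the $(j+1)$st zero of $M_{m+1}$. What remains is to show that it is
farther from the origin than the $j$th zero of $M_{m+1}$.

\begin{thebibliography}{99}

\bibitem{BM1} G. Boros and V. H. Moll, An integral hidden in Gradshteyn
and Ryzhik, J. Comput. Appl. Math. 106 (1999), 361--368.

\bibitem{BM2} G. Boros and V. H. Moll, A sequence of unimodal polynomials,
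J. Math. Anal. Appl. 237 (1999), 272--287.

\bibitem{Br} P. Br\"and\'en, Iterated sequences and the geometry of zeros,
J. Reine Angew. Math. 658 (2011), 115--131.

\bibitem{CYZhang} H. Z. Q. Chen, A. L. B. Yang and P. B. Zhang, The
real-rootedness of generalized Narayana polynomials related to the
Boros-Moll polynomials, Rocky Mountain J. Math. 48 (2018), 107--119.

\bibitem{CDY} W. Y. C. Chen, D. Q. J. Dou and A. L. B. Yang, Br\"and\'en's
conjectures on the Boros-Moll polynomials, Int. Math. Res. Not. (2013),
4819--4828.

\bibitem{CWX} W. Y. C. Chen, L. X. W. Wang and E. X. W. Xia, Interlacing
log-concavity of the Boros-Moll polynomials, Pacific J. Math. 254 (2011),
89--99.

\bibitem{CX} W. Y. C. Chen and E. X. W. Xia, The ratio monotonicity of the
Boros-Moll polynomials, Math. Comp. 78 (2009), 2269--2282.

\bibitem{CX2} W. Y. C. Chen and E. X. W. Xia, 2-log-concavity of the
Boros-Moll polynomials, Proc. Edinb. Math. Soc. 56 (2013), 701--722.

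\bibitem{CYZhou} W. Y. C. Chen, A. L. B. Yang and E. L. F. Zhou, Ratio
monotonicity of polynomials derived from nondecreasing sequences,
Electron. J. Combin. 17 (2010), \#N37.

\bibitem{Ga} F. R. Gantmacher, The Theory of Matrices, Vol. 2, Chelsea,
New York, 1959.

\bibitem{KP} M. Kauers and P. Paule, A computer proof of Moll's
log-concavity conjecture, Proc. Amer. Math. Soc. 135 (2007), 3847--3856.

\bibitem{Moll2002} V. H. Moll, The evaluation of integrals: a personal
story, Notices Amer. Math. Soc. 49 (2002), 311--317.

\bibitem{Moll2007} V. H. Moll, Combinatorial sequences arising from a
rational integral, Online J. Anal. Comb. 2 (2007).

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math.
Soc., Providence, RI, 1975.

\bibitem{XZZ} M. H. Y. Xie, C. X. T. Zhang and P. B. Zhang, A unified
approach to infinite log-concavity of combinatorial sequences,
arXiv:2610.12237.

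\bibitem{XZ} M. H. Y. Xie and P. B. Zhang, Infinite log-concavity of the
Boros-Moll sequences, arXiv:2609.20653.

\end{thebibliography}

\end{document}
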